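# Exact Correlations and Cutoff in the Driven Kinetic Gaussian Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat-bath Gaussian model is studied in a bounded time-dependent field of arbitrary strength and frequency. We first obtain the exact pair correlation, including an on-site term missing from the known solution, and find that the field drives the system into a hotter, non-Gaussian state. We then determine how the entire distribution approaches this state. For every ferromagnetic network with bounded susceptibility, the total-variation distance falls from one to zero in a window of bounded width (cutoff), at an explicit time independent of the field. On a hypercubic lattice of $N$ sites with relaxation time $\tau$, this time is $\max(1,\tau/2)\ln N$ at every temperature above the critical one. For a travelling wave in $d\ge3$, we also follow the cutoff into the critical region.

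## I. INTRODUCTION

This paper asks how the whole probability distribution of a cooperative spin system relaxes under a time-dependent field. Few models with Glauber dynamics [1] permit an exact answer even for low moments. Zhu and Yang treated the Gaussian model, first in zero field [2] and then in a periodic field [3]. They found the local magnetization and the complex susceptibility, and gave an expression for the pair correlation. Their pair equation holds only for distinct sites, but was also used at coinciding sites. Its zero-field solution therefore tends to zero instead of the equilibrium correlation. Recent studies of periodically driven ferromagnets concern the order parameter and its scaling [4].

For the full distribution, the sharp question is whether there is *cutoff*, an abrupt fall of the total-variation distance. Without driving, cutoff is known for high-temperature Ising [5] and Potts [6] models, one-dimensional interfaces [7], and the planar massless Gaussian field [8]. Bristiel [9] obtained its profile for Gaussian fields on general graphs from superharmonic initial states. His hypotheses require $\tau\gg(\ln N)^2$, which excludes any fixed temperature above $T_c$. Entropy contraction [10] gives the order of the mixing time for log-concave measures, but does not locate a cutoff. All these works concern a reversible process with a known Gibbs measure. We know of no earlier cutoff theorem for a spin system in an oscillating field, where neither is available.

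Our main result, Theorem 2, is such a theorem. It holds on every ferromagnetic network of bounded susceptibility and for every bounded field. The proof uses the backward walks of Refs. [8,11], size biasing along one marked path [12], and the Gaussian divergence inequality [13]. The new step is to combine them so as to compare mixtures over the update times without conditioning on those times.

Section II sets up the model, and Sec. III solves for the first two moments. Section IV treats the full distribution, and Sec. V contains concluding remarks.

## II. FUNDAMENTAL EQUATIONS

### A. The model

There are $N$ real spins, measured in units of $b^{-1/2}$, where $b$ is the Gaussian distribution constant of Ref. [3]. The matrix $Q_{ij}=K_{ij}/b$ is symmetric and nonnegative, with zero diagonal. We assume that $A=I-Q$ is positive definite and put $G=A^{-1}=\sum_kQ^k$.

Each site carries an independent Poisson clock of rate one. When the clock of $i$ rings at time $t$,

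$$\sigma_i\to(Q\sigma)_i+h_i(t)+\xi, \tag{1}$$

where $\xi$ is a fresh standard normal variable. This is the transition rule of Ref. [3]. The field is real and measurable, with $|h_i(t)|\le H$ for all $i$ and all real $t$.

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $|\cdot|$ for the entrywise absolute value. Let $\chi\ge2$ be an upper bound for the local susceptibilities, which are the entries of $g=G\mathbf 1$. Since $g\ge\mathbf 1$ and $Qg=g-\mathbf 1\le(1-1/\chi)g$,

$$(Q^k\mathbf 1)_i\le\chi(1-1/\chi)^k,\qquad \chi^{-1}I\le A\le2I. \tag{2}$$

The principal example is the periodic $d$-dimensional hypercubic lattice with nearest-neighbor coupling $K<K_c=b/2d$. With $\rho=K/K_c$, the eigenvalues of $A$ are

$$\lambda_{\mathbf k}=1-\frac{\rho}{d}\sum_{\alpha=1}^d\cos k_\alpha ,$$

and $g_i=\tau=1/(1-\rho)$. By the *travelling wave* we mean $h_j(t)=H\cos(\omega t-\mathbf q\cdot\mathbf r_j)$, with $\omega>0$ and $\mathbf q$ an allowed wave vector.

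### B. Backward walks and the driven state

Fix a time $t\geq 0$, and give an event at time $t-s$ the *age* $s$. Let $\mathcal P$ be the set of all rings, extended to the infinite past.

A walk $\gamma=(\gamma_0,\dots,\gamma_k)$ has weight $Q(\gamma)=\prod_\alpha Q_{\gamma_{\alpha-1}\gamma_\alpha}$. Put $S_0=0$, and let $S_{\alpha+1}$ be the least age greater than $S_\alpha$ at which $\gamma_\alpha$ rings. For fixed $\gamma$, the increments of $S$ are independent unit exponentials.

Iterating Eq. (1) gives $\sigma(t)=M\sigma(0)+Z+\text{noise}$, where

$$M_{jl}=\sum_{\gamma:\,j\to l}Q(\gamma)\,1\{S_k\le t<S_{k+1}\},\qquad 
Z_j=\sum_{\gamma:\,\gamma_0=j}Q(\gamma)\,h_{\gamma_k}(t-S_{k+1})\,1\{S_{k+1}\le t\}. \tag{3}$$

Here $k$ is the length of $\gamma$. In particular, $0\le M\le G$ entrywise and $\|Z\|_\infty\le\chi H$.

In zero field every update preserves the normal law $\mathcal N(0,G)$, so the noise has covariance $G-MGM^T$. Thus, if $\sigma(0)\sim\mathcal N(x,(1-\kappa)G)$ with $0\le\kappa\le1$, then given $\mathcal P$,

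$$\sigma(t)\sim\mathcal N\big(Mx+Z,\;G-\kappa MGM^T\big). \tag{4}$$

We call $\kappa=1$ a *sharp start*: the initial configuration is $x$. We call $\kappa=0$ a *thermal start*: the system begins in equilibrium in the static field $Ax$.

Define $Y(t)$ as $Z$ with the indicator omitted. Then $\|Y(t)\|_\infty\le\chi H$ and $Y(t)=MY(0)+Z$. The *driven state* $\nu_t$ is the law of $\varphi+Y(t)$, with $\varphi\sim\mathcal N(0,G)$ independent of $\mathcal P$. By Eq. (4), the dynamics carries $\nu_0$ to $\nu_t$. If the field is periodic, so is $\nu_t$.

### C. Equations for the moments

A ring changes $\sigma_i$ by $\eta_i=h_i-(A\sigma)_i+\xi$. The magnetization $m=\langle\sigma\rangle$ and covariance $\Gamma$ therefore obey

$$\dot m=-Am+h,\qquad \dot\Gamma=-A\Gamma-\Gamma A+\operatorname{diag}\langle\eta_i^2\rangle ,$$

where $\langle\eta_i^2\rangle=1+(A\Gamma A)_{ii}+\dot m_i^2$. The diagonal term is the one absent from Ref. [3]. Writing $\Gamma=G+D$ and using $A_{ii}=1$, we get

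$$\dot D=-AD-DA+\operatorname{diag}v,\qquad v_i=(ADA)_{ii}+\dot m_i^2. \tag{5}$$

## III. EXACT SOLUTION

Integrating these equations gives

$$m(t)=e^{-tA}m(0)+\int_0^te^{-sA}h(t-s)\,ds,$$

$$D(t)=e^{-tA}D(0)e^{-tA}+\int_0^te^{-sA}\operatorname{diag}v(t-s)\,e^{-sA}\,ds. \tag{6}$$

Substitution in the definition of $v$ gives the convolution equation $v=F+\mathcal K*v$, with

$$F_i(t)=\dot m_i(t)^2+\big(Ae^{-tA}D(0)e^{-tA}A\big)_{ii},\qquad \mathcal K_{ij}(s)=\big[(Ae^{-sA})_{ij}\big]^2 .$$

On every network the kernel satisfies

$$\sum_j\int_0^\infty\mathcal K_{ij}\,ds=\int_0^\infty(A^2e^{-2sA})_{ii}\,ds=\tfrac12 ,$$

so iteration converges geometrically. This proves the following for initial states. For $\nu_t$, whose moments are bounded in time, we send the starting time to $-\infty$.

**Theorem 1.** *For any initial state with finite second moments, the covariance is $G+D$, with $D$ given by Eq. (6) and $v=\sum_{n\ge0}\mathcal K^{*n}*F$. For $\nu_t$, the initial terms are dropped and all time integrals extend to infinity.*

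For a thermal start and for $\nu_t$ we have $0\le v_i\le2\sup_t\|\dot m\|_\infty^2$. By Eq. (4), a sharp start has the same mean as the thermal one and no larger covariance. In all three cases, as quadratic forms,

$$\Gamma(t)\le\big(1+\sup\nolimits_t\|\dot m\|_\infty^2\big)\,G. \tag{7}$$

On the lattice, convolution with $\mathcal K$ multiplies $e^{zt-\mathrm i\mathbf p\cdot\mathbf r_j}$ by

$$B(\mathbf p,z)=\frac1N\sum_{\mathbf k}\frac{\lambda_{\mathbf k}\lambda_{\mathbf p-\mathbf k}}{z+\lambda_{\mathbf k}+\lambda_{\mathbf p-\mathbf k}},\qquad |B|\le\tfrac12\ \text{ for }\operatorname{Re}z\ge0 .$$

In the driven state of the travelling wave,

$$\dot m_j=\operatorname{Re}\big[c\,e^{\mathrm i(\omega t-\mathbf q\cdot\mathbf r_j)}\big],\qquad c=\frac{\mathrm i\omega H}{\lambda_{\mathbf q}+\mathrm i\omega}.$$

The square of $\dot m_j$ is a constant plus a second harmonic. Applying Theorem 1 to each part gives

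$$\Gamma_{jl}(t)=\Big[1+\frac{H^2\omega^2}{2(\lambda_{\mathbf q}^2+\omega^2)}\Big]G_{jl}
+\operatorname{Re}\Bigg[\frac{c^2e^{2\mathrm i\omega t}}{2[1-B(2\mathbf q,2\mathrm i\omega)]}\,\frac1N\sum_{\mathbf k}\frac{e^{-\mathrm i\mathbf k\cdot\mathbf r_j-\mathrm i(2\mathbf q-\mathbf k)\cdot\mathbf r_l}}{2\mathrm i\omega+\lambda_{\mathbf k}+\lambda_{2\mathbf q-\mathbf k}}\Bigg]. \tag{8}$$

The period average is the equilibrium covariance multiplied by a factor that acts as an effective temperature. For $H\neq0$ the state is not Gaussian. Indeed, $Y(t)$ is bounded and has nonzero covariance $D(t)$, so Cramér's decomposition theorem prevents $\varphi+Y(t)$ from being normal.

The on-site term also changes the decay rate. Take zero field, $K>0$, a thermal start at $x=\mathbf 1$, and $N\to\infty$. Then $v$ satisfies a scalar renewal equation with source $\tau^{-2}e^{-2t/\tau}$. By the renewal theorem, $\sum_lD_{jl}(t)\sim\text{const}\cdot e^{-Et}$ whenever

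$$\int\frac{d^dk}{(2\pi)^d}\,\frac{\lambda_{\mathbf k}^2}{2\lambda_{\mathbf k}-E}=1$$

has a root $E<2/\tau$. The integral increases from $1/2$ at $E=0$ to $\frac12[1+\tau^{-1}+W_d/(\rho\tau^2)]$ at $E=2/\tau$. Here $W_d$ is the expected number of visits of simple random walk to its starting point.

The root thus exists precisely when $\rho<\sqrt{W_d}/(1+\sqrt{W_d})$, which means all $\rho<1$ for $d\le2$. Correlations then decay more slowly than the law $t^{-d}e^{-2t/\tau}$ of Ref. [3]. Related second-moment effects are known for smoothing processes [14].

In this example $D=\operatorname{Cov}(M\mathbf 1)$. Mean-square estimates of $M$ therefore do not, in general, give the rate $1/\tau$ that we are about to establish for the distribution.

## IV. RELAXATION OF THE DISTRIBUTION

### A. The cutoff

Fix $a>0$. Let $\delta_\kappa(t)$ be the largest total-variation distance between $\nu_t$ and the law of $\sigma(t)$, over starts of type $\kappa\in\{0,1\}$ with $\|x\|_\infty\le a$. Put

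$$R(t)=\|e^{-tA}\mathbf 1\|,\qquad p_N(t)=1-(1-e^{-t})^N .$$

The second quantity is the probability that some spin has not yet been updated.

**Theorem 2.** *There is a constant $C=C(\chi,H,a)$ such that, for every network, every field as above, and every $t\ge0$,*

$$\max\Big\{\kappa\,p_N(t),\;1-\frac{C}{R(t)^2}\Big\}\;\le\;\delta_\kappa(t)\;\le\;\kappa\,p_N(t)+C\,R(t). \tag{9}$$

Define $t_0$ by $R(t_0)=1$, and let $t_1=\max(t_0,\ln N)$. Since $R(t)\ge\sqrt N e^{-t}$, we have $t_0\ge\frac12\ln N$. Also $R(t+s)\le e^{-s/\chi}R(t)$. Thus Eq. (9) gives, for $0\le s\le t_\kappa$,

$$\delta_\kappa(t_\kappa+s)\le Ce^{-s/\chi},\qquad \delta_\kappa(t_\kappa-s)\ge1-Ce^{-2s/\chi}.$$

This is cutoff with a bounded window, at a time independent of the field.

On the lattice $R=\sqrt Ne^{-t/\tau}$, so for every $K<K_c$,

$$t_0=\frac\tau2\ln N,\qquad t_1=\max\Big(1,\frac\tau2\Big)\ln N .$$

The mechanism changes at $K=K_c/2$. For smaller $K$, Eq. (9) also gives the exact profile $\delta_1(\ln N+s)\to1-\exp(-e^{-s})$.

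Throughout the proof, $C$ denotes constants depending only on $\chi,H,a$.

### B. Lower bounds

After a sharp start, some spin still equals its initial value with probability $p_N(t)$. This event has $\nu_t$-measure zero, so $\delta_1\ge p_N$.

For the other bound we use a linear statistic $w\cdot\sigma$, as in Wilson's method [15]. Its means for $x=\pm a\mathbf 1$ differ by $2a\,w\cdot e^{-tA}\mathbf 1$. One of them is at least half this far from its mean under $\nu_t$. Chebyshev's inequality and Eq. (7) give

$$\delta_\kappa(t)\ge1-\frac{8\,(1+\sup\|\dot m\|_\infty^2)\;w\cdot Gw}{a^2\,(w\cdot e^{-tA}\mathbf 1)^2}, \tag{10}$$

where the supremum covers these starts and $\nu_t$. Equation (3) bounds $m$, hence $\dot m$, by $C$. Choosing $w=e^{-tA}\mathbf 1$ proves the left side of Eq. (9).

### C. A marked walk

Let $\zeta(s)=e^{-sA}g$. This vector is positive, and $A\zeta(s)=e^{-sA}\mathbf 1\ge0$, so $Q\zeta\le\zeta$. Also $\|\zeta(t)\|\le\chi R(t)$.

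Let $X=(X_s)_{0\le s\le t}$ be a Markov chain started at $i$ and independent of $\mathcal P$. At age $s$ it jumps from $j$ to $l$ at rate $Q_{jl}\zeta_l(t-s)/\zeta_j(t-s)$. Its total jump rate is at most one.

Form $\mathcal P^X$ from $\mathcal P$ by erasing all rings on the trajectory $\{(X_s,s)\}$ and inserting a ring at $(X_{s-},s)$ for each jump.

**Lemma 1.** *For bounded measurable $\Phi$,*

$$\mathbb E\sum_lM_{il}\,\Phi(l,\mathcal P)=\zeta_i(t)\;\mathbb E\big[\Phi(X_t,\mathcal P^X)/g_{X_t}\big].$$

*Proof.* For a fixed walk in Eq. (3), the ages $(S_1,\dots,S_k)$ have density $e^{-t}$ on the event $S_k\le t<S_{k+1}$. Given these ages, the clocks have the law of $\mathcal P^X$ for the corresponding trajectory.

The total jump rate of $X$ at $j$ is $1-\partial_s\ln\zeta_j(t-s)$. Multiplying jump rates and holding probabilities gives a telescoping product. The density of the same trajectory for $X$ is therefore $e^{-t}Q(\gamma)g_{\gamma_k}/\zeta_i(t)$. Comparing the two densities proves the identity. ∎

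Let $\Lambda$ be the set of sites visited by $X$. Let $T_j$ be the age of the first visit to $j$, with $T_j=\infty$ outside $\Lambda$. Define

$$U=\sum_\gamma Q(\gamma)\,1\{S_{k+1}(\gamma)\ge T_{\gamma_k}\}.$$

The sum runs over all walks from all starting sites, with ages computed in $\mathcal P$. A superscript $X$ will denote a quantity computed in $\mathcal P^X$.

**Lemma 2.** *Let $\mu=Mx+Z$ with $\|x\|_\infty\le\max(a,\chi H)$. Then*

$$\|\mu^X-\mu\|^2+\|M^X-M\|_F^2\le CU .$$

*Moreover, for every $\theta>0$, $\mathbb Ee^{\theta U}$ is bounded by a constant depending only on $\theta$ and $\chi$.*

*Proof.* At site $j$ the two sets of rings agree at ages below $T_j$. A walk therefore contributes equally to Eq. (3) in both, unless one of its initial segments is counted in $U$. The continuations of a segment have total weight at most $\chi$. Thus the absolute entries of $\mu^X-\mu$ and $M^X-M$ sum to at most $CU$. Each entry is also at most $C$, which proves the first claim.

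If $S_{k+1}(\gamma)\ge T$, some site of $\gamma$ has no ring during an open interval of length $T/(k+1)$ within $[0,T]$. Call this event $\mathcal E(n,T,k)$ for site $n$. Such an interval contains one of $2k+2$ equal cells of $[0,T]$, so

$$\mathbb P\,\mathcal E(n,T,k)\le(2k+2)e^{-T/(2k+2)}.$$

Splitting each walk at that site gives $U\le\sum_nU_n$, where

$$U_n=\sum_{j\in\Lambda}\;\sum_{\alpha,\alpha'\ge0}(Q^\alpha\mathbf 1)_n\,(Q^{\alpha'})_{nj}\,1_{\mathcal E(n,T_j,\alpha+\alpha')} .$$

Given $X$, the $U_n$ are independent, because each involves only one clock. They also satisfy $U_n\le g_n^2\le\chi^2$. By symmetry of $Q$ and Eq. (2),

$$\sum_n\mathbb E[U_n\mid X]\le\sum_{j\in\Lambda}\psi(T_j),\qquad 
\psi(T)=2\chi\sum_{k\ge0}(k+1)^2(1-1/\chi)^ke^{-T/(2k+2)} .$$

The function $\psi$ is bounded and integrable on $[0,\infty)$.

Put $\theta'=(e^{\theta\chi^2}-1)/\chi^2$. Convexity gives $e^{\theta U_n}\le1+\theta'U_n$, and hence

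$$\mathbb E[e^{\theta U}\mid X]\le\exp\Big(\theta'\sum_{j\in\Lambda}\psi(T_j)\Big).$$

The jump ages of $X$ can be realized as a subset of a rate-one Poisson process. Its exponential formula yields

$$\mathbb Ee^{\theta U}\le\exp\Big(\theta'\psi(0)+\int_0^\infty(e^{\theta'\psi(s)}-1)\,ds\Big)<\infty .\qquad∎$$

### D. Upper bound

The state $\nu_0$ is a mixture of laws $\mathcal N(y,G)$ with $\|y\|_\infty\le\chi H$. It is therefore enough to compare the start at $x$ with one such thermal start at $y$.

Interpolate between them with a parameter $r\in[0,1]$. By Eq. (4), the conditional law at time $t$ is normal with

$$\mu=M[x+r(y-x)]+Z,\qquad \Sigma=G-\kappa(1-r)MGM^T .$$

For $\kappa=1$, let $\mathcal A$ be the event that every site rings during $(0,t]$. For $\kappa=0$, let it be the sure event. Then $\mathbb P(\mathcal A^c)=\kappa p_N(t)$.

**Step 1: nondegeneracy.** On $\mathcal A$ we have

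$$\chi^{-2}I\le\Sigma\le\chi I. \tag{11}$$

Only the lower bound for $\kappa=1$ needs proof. Let $\xi^*$ consist of the noises at the last ring of each site. Set the initial state, the field and all other noises to zero, so that $\sigma(t)=L\xi^*$ for some matrix $L$.

Put $w=G|\sigma(t)|$, so that $w=|\sigma(t)|+Qw$. Induction over the rings shows that $|\sigma|\le w$ at all earlier times. Indeed, a last ring produces the final value, and any other ring produces a value bounded by $Qw$. Equation (1) now gives $|\xi^*|\le|\sigma(t)|+Qw=w$. Hence $\|\xi^*\|\le\chi\|L\xi^*\|$ for every $\xi^*$, and $\Sigma\ge LL^T\ge\chi^{-2}I$.

**Step 2: the derivative as a divergence.** Let $f$ be the density of $\mathcal N(\mu,\Sigma)$, and write $\partial_i=\partial/\partial\sigma_i$. Differentiation gives

$$\partial_rf=-\sum_i\partial_i\sum_lM_{il}\,\ell_lf,\qquad 
\ell_l(\sigma)=(y-x)_l+\frac\kappa2(MGe_l)\cdot\Sigma^{-1}(\sigma-\mu).$$

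On $\mathcal A$, the affine function $\ell_l$ satisfies $|\ell_l(\mu)|+\|\nabla\ell_l\|\le C$. The uniform bounds (11) allow us to exchange derivatives and averages.

Take an independent marked walk $X^i$ from each site $i$. A superscript $i$ denotes evaluation in $\mathcal P^{X^i}$, with $l=X^i_t$ in the case of $\ell^i$. Lemma 1 gives

$$\partial_r\,\mathbb E[1_{\mathcal A}f]=-\mathbb E\sum_i\zeta_i(t)\,c_i\,\partial_i(\ell^if^i),\qquad 
c_i=\frac{1_{\mathcal A}(\mathcal P^{X^i})}{g_{X^i_t}}\in[0,1]. \tag{12}$$

The required distance is at most

$$\kappa p_N(t)+\frac12\int_0^1\big\|\partial_r\mathbb E[1_{\mathcal A}f]\big\|_{L^1}\,dr .$$

Call an index $i$ with $c_i>0$ *regular* if $\Sigma^i-\Sigma\le(8\chi^2)^{-1}I$, and *exceptional* otherwise. For $\kappa=0$ every index is regular.

**Step 3: regular terms.** Fix $\mathcal P$ and all the marked walks, and suppose that $i$ is regular. Equation (11) for $\Sigma^i$ gives $\Sigma\ge\frac78\chi^{-2}I$, so the density $f$ exists. The eigenvalues $s_n$ of $\Sigma^{-1/2}\Sigma^i\Sigma^{-1/2}$ lie in $[\chi^{-3},8/7]$.

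Let $d_n$ be the components of $\Sigma^{-1/2}(\mu^i-\mu)$ in the corresponding eigenbasis. Gaussian integration gives

$$\int\Big(\frac{f^i}{f}\Big)^4f=\prod_ns_n^{-3/2}(4-3s_n)^{-1/2}\exp\frac{6d_n^2}{4-3s_n}\le e^{C\eta^2},$$

where $\eta^2=\|\mu^i-\mu\|^2+\|\Sigma^i-\Sigma\|_F^2$. We used that $\ln[s^{-3/2}(4-3s)^{-1/2}]$ vanishes to second order at $s=1$.

Since $\|M\|,\|M^i\|,\|G\|\le\chi$, Lemma 2 gives $\eta^2\le CU^i$. Here $U^i$ is the variable $U$ for the walk $X^i$.

Next,

$$\nabla\ln(f^i/f)=\big(\Sigma^{-1}-(\Sigma^i)^{-1}\big)(\sigma-\mu)+(\Sigma^i)^{-1}(\mu^i-\mu).$$

Its Euclidean norm is at most $C\eta$ in $L^8(f)$. Also $\|\ell^i\|_{L^8(f)}\le C(1+\eta)$.

Put $V_i=\zeta_i(t)c_i\ell^if^i/f$ for regular $i$, and $V_i=0$ otherwise. Hölder's inequality gives

$$\int\big(V_i^2+\|\nabla V_i\|^2\big)f\le C\zeta_i(t)^2e^{CU^i}. \tag{13}$$

The regular terms in Eq. (12) sum to $\operatorname{div}(fV)$. Gaussian integration by parts gives the identity [13]

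$$\int\frac{[\operatorname{div}(fV)]^2}{f}=\int\Big(V\cdot\Sigma^{-1}V+\sum_{i,j}\partial_iV_j\,\partial_jV_i\Big)f .$$

The last sum is at most $\sum_i\|\nabla V_i\|^2$. The Cauchy–Schwarz inequality, Eq. (13) and Lemma 2 therefore give

$$\mathbb E\|\operatorname{div}(fV)\|_{L^1}\le C\Big(\sum_i\zeta_i(t)^2\,\mathbb Ee^{CU^i}\Big)^{1/2}\le CR(t). \tag{14}$$

If no index is regular, the contribution is zero. This step replaces the sum of the $\zeta_i$ by their Euclidean norm, which is what fixes the cutoff time.

**Step 4: exceptional terms.** Now $\kappa=1$. By Eq. (11), $\|\partial_i(\ell^if^i)\|_{L^1}\le C$ whenever $c_i>0$. It remains to bound the probability that $i$ is exceptional.

With $\Delta=M^i-M$,

$$\Sigma^i-\Sigma=-(1-r)\big(\Delta G\Delta^T+\Delta GM^T+MG\Delta^T\big)\le2\|MG\Delta^T\|\,I .$$

Entrywise, $|\Delta|\le G$. Also $|\Delta|_{jl}\le\sum_{n\in\Lambda}G_{jn}G_{nl}$, since only walks visiting $\Lambda$ are affected.

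The nonnegative matrix $MG|\Delta|^T$ therefore has column sums at most $\chi^3$. Its $j$th row sum is at most

$$\min\big\{\chi^2(M\mathbf 1)_j,\;\chi\,(G^3\mathbf 1_\Lambda)_j\big\}.$$

A squared operator norm is at most the largest absolute row sum times the largest absolute column sum. So there is an $\epsilon=\epsilon(\chi)>0$ such that, if $i$ is exceptional, some $j$ satisfies both

$$(M\mathbf 1)_j>\epsilon\qquad\text{and}\qquad(G^3\mathbf 1_\Lambda)_j>\epsilon .$$

At most $\chi^3\#\Lambda/\epsilon$ sites satisfy the second condition. The set $\Lambda$ is independent of $\mathcal P$, and $\mathbb E\,\#\Lambda\le1+t$.

For the first condition, choose $k_0=k_0(\chi)$ so that walks of length at least $k_0$ contribute at most $\epsilon/2$ to $(M\mathbf 1)_j$. This is possible by Eq. (2). The shorter walks have mean contribution

$$\sum_{k<k_0}(Q^k\mathbf 1)_j\,\frac{e^{-t}t^k}{k!}\le C(1+t)^{k_0}e^{-t}.$$

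Markov's inequality and a union bound give

$$\mathbb P(i\text{ is exceptional})\le C(1+t)^{k_0+1}e^{-t}.$$

Since $\sum_i\zeta_i(t)\le\chi\sqrt NR(t)$, the exceptional terms contribute at most

$$CR(t)\,\sqrt N\,(1+t)^{k_0+1}e^{-t}.$$

For $t\ge\frac34\ln N$ we have $\sqrt N\le e^{2t/3}$, so this is at most $CR(t)$. Together with Eq. (14), this proves the upper bound for these times.

For $t<\frac34\ln N$ the bound for $\kappa=1$ is automatic, because

$$1-p_N(t)\le e^{-N^{1/4}}\le N^{-1/4}\le R(t).$$

Theorem 2 is proved. ∎

### E. Approach to the critical point

The constant in Theorem 2 deteriorates as $\tau\to\infty$. In that regime it is enough to condition on the clocks, as Bristiel [9] does without a field.

**Theorem 3.** *Consider the travelling wave on the lattice with $d\ge3$, and suppose that $\tau\le N$. With $C$ depending only on $d,a,H,\omega$,*

$$1-C\,\frac\tau N\,e^{2t/\tau}\le\delta_\kappa(t)\le C\sqrt{\frac N\tau}\;e^{-t/(\tau+1)} .$$

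*Consequently, for any sequence of couplings $K<K_c$ with $\tau=o(N)$ and any $\epsilon\in(0,1)$, the time at which $\delta_1$ falls below $\epsilon$ is*

$$(1+o(1))\max\Big\{\ln N,\;\frac\tau2\ln\frac N\tau\Big\}. \tag{15}$$

*Proof.* In the driven state, $\|m\|_\infty\le H/\omega$ and $\|\dot m\|_\infty\le H$. The transient adds at most $2(a+H/\omega)$ to $\|\dot m\|_\infty$. Equation (10) with $w=\mathbf 1$ gives the lower bound.

For the upper bound, let $z$ be a random vector independent of the rings in $(0,t]$. Put

$$n_z(t)=\mathbb E\|Mz\|^2,\qquad e_z(t)=\mathbb E[Mz\cdot AMz].$$

The matrix $\mathbb E[Mzz^TM^T]$ obeys Eq. (5) without the term $\dot m_i^2$. Taking traces gives

$$\dot e_z\le0,\qquad \frac d{dt}(n_z+e_z)=-2e_z\le-\frac{2(n_z+e_z)}{\tau+1},$$

where we used $n_z\le\tau e_z$. For $t\ge\tau$ it follows that

$$2\tau e_z(t)\le2\int_{t-\tau}^te_z\le(n_z+e_z)(t-\tau)\le C\,\mathbb E\|z\|^2\,e^{-2t/(\tau+1)}. \tag{16}$$

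Condition on $\mathcal P$, and compare Eq. (4) with $\mathcal N(MY(0)+Z,G)$ by Pinsker's inequality. The change of mean costs at most $\frac12(Mz\cdot AMz)^{1/2}$, with $z=x-Y(0)$.

The change of covariance costs at most $2\operatorname{tr}(AMGM^T)$. This is trivial if the trace exceeds $1/2$. Otherwise, apply $-u-\ln(1-u)\le u^2$ to the eigenvalues $u\le1/2$ of $AMGM^T$. Averaging bounds the distance by

$$\tfrac12\sqrt{e_{x-Y(0)}(t)}+2e_\varphi(t).$$

For $d\ge3$ we have $\mathbb E\|\varphi\|^2=\operatorname{tr}G\le\tau+CN\le CN$. Equation (7) then gives $\mathbb E\|x-Y(0)\|^2\le CN$. The upper bound follows from Eq. (16) and $\delta_\kappa\le1$. For $t<\tau$ it is trivial.

Finally, Eq. (15) follows from these two bounds along subsequences with $\tau\to\infty$, and from Theorem 2 along subsequences with bounded $\tau$. ∎

## V. CONCLUDING REMARKS

An oscillating field heats the kinetic Gaussian model and makes its state non-Gaussian, as the corrected correlation (8) shows. The time needed to reach that state is nevertheless independent of the field, up to a bounded correction, at every fixed temperature above $T_c$. It is the later of two times: when the last spin is first updated, and when the mean transient falls to unit Euclidean norm. The relaxation time $\tau$ found in Ref. [3] for the magnetization thus governs the entire distribution for $K_c/2<K<K_c$, even where pair correlations decay more slowly than $e^{-2t/\tau}$.

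Three questions remain open here. We have found the profile inside the window only for sharp starts with $K<K_c/2$. The initial amplitude and the field strength are arbitrary, but may not grow with $N$. The critical region is covered only for $d\ge3$.
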